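\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ejp}[teo]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Expansive Flows in Dimensions Four and Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the five-sphere admits a smooth, robustly expansive flow without
singular points, and that five is the least dimension in which a simply
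connected closed manifold has such a flow. Moreover we show that
$S^1\times S^3$ admits one, and that the four-sphere admits an expansive flow
with two saddles. These flows are obtained by surgery on suspensions of toral
automorphisms.
\end{abstract}
\maketitle

\section*{Introduction}

In low dimensions, an expansive flow without singular points imposes strong
conditions on the manifold. Surfaces have no such flow \cite{LG}. If a closed
three-manifold has one, then its fundamental group grows exponentially
\cite{P} (see also \cite{IM}), as was known before for Anosov flows of
codimension one \cite{PT}. Here we determine how far this obstruction reaches.
We show that it fails already in dimension four, and that in dimension five
the manifold can be the sphere.

If singular points are allowed, in the sense of \cite{K}, then the surfaces
with expansive flows are classified in \cite{A1}, and the two-sphere is not
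among them. The three-sphere has an expansive flow with singular points
\cite{A2}. We know of no published example on a sphere of higher dimension,
nor of a published non-singular example on any simply connected closed
manifold. The constructions closest to ours are those of \cite{FR} and
\cite{FW}, where an attractor is glued directly to a repeller. The resulting
fundamental groups grow exponentially. Quasi-Anosov flows that are not Anosov
go back to \cite{R}.

Our construction resembles that of \cite{A1}. There, expansive flows are obtained from
suspensions by a surgery that changes the topology and introduces saddles.
Expansiveness holds because two orbits that stay close have to go past a saddle
through the same hyperbolic sector. We do surgery on the suspension of a
toral automorphism. Our saddles have more dimensions, and the hyperbolic sector
is replaced by two angles: the direction in which an orbit arrives and the
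direction in which it leaves. We borrow the derived from Anosov map
\cite{Sm}, the use of saddle periodic orbits as handles \cite{As}, and the
observation of \cite{CS} that, for suitable matrices, surgery on one periodic
orbit of the suspension gives a homotopy sphere.

Our main result is Theorem \ref{S5}. It says that $S^5$ has a $C^\infty$ vector
field without zeros, all of whose $C^1$-small perturbations are expansive.
In outline the proof is this. The sphere has a flow with an attracting circle,
a repelling circle and one saddle orbit. We replace neighborhoods of the two
circles by pieces of a suspension, and this does not change the manifold. In
the new flow, two orbits that stay close in the future lie on a common curve
of one family, and two orbits that stay close in the past lie on a common curve
of another family. We twist the gluing maps so that a function, written in
terms of the two angles, is constant on the curves of the second family and
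strictly monotone on those of the first.

\subsection*{Description of the content.}
\par Section 1. We recall the definitions of expansive and quasi-Anosov flow.
\par Section 2. From the suspension of a toral automorphism we cut out an
attracting block with one-dimensional stable sets.
\par Section 3. We describe a block containing the saddles and compute its
transit map.
\par Section 4. We construct the flows on $S^5$ and on $S^4$.
\par Section 5. We construct non-singular expansive flows on $S^1\times S^3$
and on simply connected manifolds of every dimension $n\geq5$.
\par Section 6. We characterize the dimensions in which the obstruction of
\cite{P} fails, and the spheres of dimension at most five that admit expansive
flows.

\section{Expansive flows}

In this section we fix the terminology. Let $\phi$ be a continuous flow on a
closed Riemannian manifold $M$. The orbits of $p$ and $q$ are
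\emph{$\delta$-close} if there is an increasing homeomorphism
$h\colon\R\to\R$, with $h(0)=0$, such that
\begin{equation}\label{close}
\dist(\phi_t(p),\phi_{h(t)}(q))<\delta
\end{equation}
for all $t\in\R$. They are \emph{forward $\delta$-close} if this holds for
$t\geq0$.

\begin{df}
The flow is \emph{expansive} if for every $\epsilon>0$ there is $\delta>0$ with
the following property: if (\ref{close}) holds for all $t\in\R$, then
$\phi_{h(t_0)}(q)=\phi_{t_0+s}(p)$ for some $t_0\in\R$ and $|s|<\epsilon$.
\end{df}

This is the definition of \cite{K}. It is equivalent to that of \cite{A1} and,
for flows without singular points, to that of \cite{BW} (see \cite{Oka}).

Suppose now that $\phi$ is generated by a smooth vector field $v$ without
zeros. The derivative of $\phi$ acts on the normal bundle $Q=TM/\R v$. Let
$E^+(p)$ be the subspace of vectors of $Q_p$ whose orbit is bounded for
$t\geq0$, and define $E^-(p)$ in the same way for $t\leq 0$. Following
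\cite{Ma,R}, the flow is \emph{quasi-Anosov} if $E^+(p)\cap E^-(p)=0$ for all
$p$. It is enough to check this at one point of each orbit. On a hypersurface
transverse to the flow we identify $Q$ with the tangent bundle of the
hypersurface.

\begin{teo}[\cite{MSS}]\label{mss}
A quasi-Anosov vector field on a closed manifold has a $C^1$ neighborhood
consisting of vector fields with expansive flows.
\end{teo}

A vector field with such a neighborhood is called \emph{robustly expansive}.

A \emph{block} is a compact manifold with a smooth vector field transverse to
its boundary. The boundary is the union of the \emph{entrance} and the
\emph{exit}. Two blocks can be glued by any diffeomorphism from the exit of the
first to the entrance of the second. Using the collars given by the flow, one
gets a smooth manifold with a smooth vector field. If $N$ is a block, $N^*$
denotes the same manifold with the opposite vector field.

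\section{Suspensions}

In this section we construct the attracting block.

\begin{df}
A matrix $A\in SL(m,\Z)$, $m\geq3$, is \emph{admissible} if
$\det(A-I)=\pm1$, its eigenvalues are simple, two of them are real numbers
$\lambda\in(0,1)$ and $\mu\in(1,2)$, and the others have modulus greater than
$1$ and are not negative.
\end{df}

\begin{ejp}\label{real}
For $m\geq3$ let
\[
p_m(x)=x(x-1)\prod_{j=1}^{m-2}(x-4j)+(-1)^m(1-2x).
\]
Then $p_m(0)=(-1)^m$ and $p_m(1)=-(-1)^m$. At the points $4i+2$,
$0\leq i\leq m-2$, the first term is larger in absolute value than the second
and has sign $(-1)^{m-i}$. So the signs of $p_m$ at $0,1,2,6,\dots,4m-6$
alternate. Thus the companion matrix of $p_m$ is admissible and all its
eigenvalues are real and positive. For $m=3$ we use instead the inverse of
\[
G=\begin{pmatrix}0&1&0\\0&1&1\\1&0&5\end{pmatrix},
\]
whose characteristic polynomial is also $p_3=x^3-5x^2+6x-1$.
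\end{ejp}

\begin{ejp}\label{cs4}
Let $A$ be the companion matrix of $x^4-x^3-2x+1$. The values of this
polynomial at $0,\frac12,1,2$ are $1,-\frac1{16},-1,5$. So it has roots
$\lambda\in(0,\frac12)$ and $\mu\in(1,2)$. The other two roots have product
$1/\lambda\mu>1$ and sum $1-\lambda-\mu\in(-\frac32,0)$. Hence they are not
real and have modulus greater than $1$, and $A$ is admissible.

The eigenvalues of $\bigwedge^2A$ form three pairs $\kappa,\kappa^{-1}$. The
numbers $\kappa+\kappa^{-1}$ are the roots of the resolvent cubic $y^3-2y-5$.
Since $(\kappa-1)(\kappa^{-1}-1)=2-(\kappa+\kappa^{-1})$, we get
\[
\det\big(\textstyle\bigwedge^2A-I\big)=2^3-2\cdot2-5=-1.
\]
So $A$ is a matrix of the kind considered in \cite{CS}.
\end{ejp}

Fix an admissible matrix $A$. Take linear coordinates in which
\[
A(x_1,x_2,x')=(\lambda x_1,\mu x_2,A'x')
\]
and $A'$ is in real normal form. We use the Euclidean norm and the basis
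$e_1,\dots,e_m$ of these coordinates. Define
\[
L(x_1,x_2,x')=(\mu x_1,\mu x_2,A'x').
\]
This map belongs to a one-parameter group $L^t$ that expands each block of the
normal form exponentially. The quotient
\[
H=(\R^m\setminus\{0\})/L
\]
is diffeomorphic to $S^1\times S^{m-1}$. The direction $e_1$ induces a line
field $\xi$ on $H$.

The next lemma is the derived from Anosov construction \cite{Sm}. We give the
proof because we need to prescribe the map near the origin.

\begin{lemma}\label{DA}
There is a diffeomorphism $f$ of $\T^m$, isotopic to $A$ by an isotopy fixing
$0$, such that:
\begin{enumerate}
\item $f=L$ near $0$,
\item a lift of $f$ satisfies $\tilde f(x)-Ax\in\R e_1$ for all $x$, and
$Df(x)e_1=\ell(x)e_1$ with $\ell(x)>0$,
\item $\ell<1$ on the compact invariant set $\Lambda$ of points whose backward
orbit does not converge to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
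Take $r_0$ such that the closed ball of radius $r_0$ embeds in $\T^m$. Choose a
smooth non-increasing function $a(r)$, equal to $\mu$ near $0$ and to $\lambda$
for $r\geq r_0$, with $a+ra'>0$. This is possible because the inequality only
asks that $\log a$ vary slowly as a function of $\log r$. We can assume that
$a=1$ at a single point $r_1$ and that $a'(r_1)<0$. Define
\[
f(x)=Ax+(a(|x|)-\lambda)x_1e_1
\]
on the ball and $f=A$ elsewhere. On the ball we have
\[
\ell(x)=a(|x|)+a'(|x|)\,x_1^2/|x|>0.
\]
So $A^{-1}f$ is supported in the ball and is increasing on each line parallel
to $e_1$. Hence $f$ is a diffeomorphism, and linear interpolation gives the
isotopy. Items (1) and (2) are clear.

Let $D=\{|x|\leq r_1\}$. For $x\in D$ we have $|\tilde f(x)|\geq|x|$, with
equality only at the fixed points $0$ and $\pm r_1e_1$. In particular
$\tilde f(D)\supset D$. Thus the norm does not increase along the backward
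orbit of a point of $D$, and this orbit converges to $0$ unless the point is
$\pm r_1e_1$. Therefore $\Lambda\cap D=\{\pm r_1e_1\}$. At these two points
$\ell=1+r_1a'(r_1)<1$. Outside $D$ we have $\ell\leq a<1$ or $\ell=\lambda$.
\end{proof}

Consider the suspension flow of $f$ on
$\T^m\times\R/(x,t+1)\sim(f(x),t)$. Near the orbit of $0$ the coordinate
$u=L^tx$ is well defined, and the flow acts on it by $L^s$. Remove a thin tube
$\{|u|<r_2\}$. What remains is a block $N$ of dimension $m+1$ with empty exit.
The complete orbits contained in $N$ form the suspension $\hat\Lambda$ of
$\Lambda$. We identify $\partial N$ with $H$ by sending $(x,t)$ to the class of
$x$.

\begin{prop}\label{dynN}
In the block $N$ we have $E^+\cap E^-=0$ on $\hat\Lambda$ and $E^+=\xi$ on
$\partial N$. Moreover, for every $\epsilon>0$ there is $\delta>0$ such that:
\begin{enumerate}
\item if $p,q\in\partial N$ have forward $\delta$-close orbits, then they are
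joined by a segment tangent to $\xi$ of length less than $\epsilon$,
\item if $p,q\in\hat\Lambda$ have $\delta$-close orbits, then $q=\phi_s(p)$
with $|s|<\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
On $\R^m/\R e_1$ the derivative of $f$ acts as $A$, which is expanding there.
So a vector outside $\R e_1$ is unbounded in the future. There is $\kappa<1$
such that $\ell\leq\kappa$ on a neighborhood of $\Lambda$, and the forward orbit
of every $x\neq0$ tends to $\Lambda$. So $e_1$ is bounded in the future at every
$x\neq 0$, and it is unbounded in the past on $\Lambda$. This proves the first
statement.

Suppose that (\ref{close}) holds for $t\geq0$ with $\delta$ small. Projecting
to $\R/\Z$ we see that $h(t)-t$ is always near an integer. It is continuous and
vanishes at $0$, so it is uniformly small. Write $p=\phi_\tau(x,0)$ and
$q=\phi_{\tau'}(\bar x,0)$, with $\tau\in[0,1]$ and $(\bar x,\tau')$ near
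$(x,\tau)$. Then $f^j(x)$ and $f^j(\bar x)$ are uniformly close for $j\geq0$.
Let $v_j$ be the short vector joining them. By Lemma \ref{DA} we have
$v_{j+1}\equiv Av_j$ modulo $\R e_1$. As the $v_j$ are bounded,
$v_0\in\R e_1$. This gives (1).

In (2) the same argument gives $v_j\in\R e_1$ for all $j\in\Z$. The segments
are near $\Lambda$, so $|v_{j+1}|\leq\kappa|v_j|$. They are bounded as
$j\to-\infty$, and then $v_0=0$.
\end{proof}

\begin{prop}\label{topN}
The group $\pi_1(N)$ is normally generated by the image of
$\pi_1(\partial N)$, the map $H_1(\partial N)\to H_1(N)$ is an isomorphism, and
$H_2(N)=\coker(\bigwedge^2A-I)$.
\end{prop}

\begin{proof}
The manifold $N$ fibers over the circle, with fiber a punctured torus and
monodromy acting as $A$ on homology. Since $m\geq3$, the puncture affects
neither $\pi_1$ nor $H_2$ of the fiber. So $\pi_1(N)=\Z^m\rtimes_A\Z$, and a
generator of $\pi_1(\partial N)=\Z$ projects to a generator of the base.
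Killing it leaves $\Z^m/(A-I)\Z^m=0$. The statements on homology follow from the
Wang sequence, because $A-I$ is invertible over $\Z$.
\end{proof}

\begin{prop}\label{gompf}
If $A=G^{-1}$, then every manifold obtained by gluing $S^2\times D^2$ to $N$
along the boundary is diffeomorphic to $S^4$.
\end{prop}

\begin{proof}
The manifold $N$ is the mapping torus of $G$ minus a tubular neighborhood of
the zero section. By \cite{Gl}, the gluing gives one of the two framed
surgeries on this circle. These are the two Cappell--Shaneson spheres of $G$.
The matrix $G$ belongs to the family for which both are shown in \cite{Go} to
be diffeomorphic to $S^4$.
\end{proof}

\section{Saddles}

In this section we construct the block that will be placed between the
attractor and the repeller. Let $k\in\{1,2\}$ and $b\geq1$, with $b+k=m\geq3$.
Regard $S^{m+1}$ as the space of rays $[x:w:y]$ in $\C\times\R^k\times\R^b$,
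with the flow
\[
[x:w:y]\mapsto[e^tx:R_tw:e^{-t}y].
\]
Here $R_t$ is the identity if $k=1$, and the rotation by the angle $t$ if
$k=2$. The circle $\{w=y=0\}$ is attracting and the sphere $\{x=w=0\}$ is
repelling.

On the set $\{w\neq0\}$ we can normalize $|w|=1$, and the formula above is then
the flow in coordinates. So $\sigma=\{x=y=0\}$ is a pair of hyperbolic saddles
if $k=1$, and a hyperbolic periodic orbit if $k=2$. In this chart its stable
set is $\{x=0\}$ and its unstable set is $\{y=0\}$.

By rounding the corners of a square, choose a smooth norm $\nu(s,r)$ on $\R^2$,
even in each variable, that equals $\max(|s|,|r|)$ whenever
$\min(|s|,|r|)\leq\frac12\max(|s|,|r|)$. For $s,r\geq0$ it is non-decreasing in
each variable and $\nu(s,r)\geq\max(s,r)$. Define
\[
W=\{[x:w:y]:\ 2\nu(|w|,|y|)\geq|x|,\ \ 2\nu(|w|,|x|)\geq|y|\}.
\]
This is the complement of disjoint tubular neighborhoods of the attracting
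circle and the repelling sphere. Its boundary consists of
\begin{align*}
\partial_-W&=\{[2e^{i\alpha}:w:y]:\ \alpha\in\R/2\pi\Z,\ \nu(|w|,|y|)=1\},\\
\partial_+W&=\{[x:w:2\eta]:\ \eta\in S^{b-1},\ \nu(|w|,|x|)=1\}.
\end{align*}
We use the coordinates $(\alpha,w,y)$ on $\partial_-W$ and $(\eta,w,x)$ on
$\partial_+W$. Let
\[
T=\partial_-W\cap\{y=0\},\qquad B=\partial_+W\cap\{x=0\}
\]
be the traces of the unstable and the stable set of $\sigma$.

\begin{lemma}\label{W}
The manifold $W$ is a simply connected block with entrance $\partial_+W$ and
exit $\partial_-W$. Every orbit of $W\setminus\sigma$ meets the boundary. The
flow carries $\partial_+W\setminus B$ onto $\partial_-W\setminus T$ by the map
\begin{equation}\label{transit}
(\eta,w,re^{i\alpha})\mapsto(\alpha,R_{\log(2/r)}w,r\eta).
\end{equation}
If $k=2$, the flow has no singular points in $W$, $E^-$ is the tangent space of
$T$ at the points of $T$, and $E^+$ is the tangent space of $B$ at the points of
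$B$.
\end{lemma}

\begin{proof}
Along the flow, the logarithm of $\nu(|w|,|y|)/|x|$ has derivative at most $-1$
and the logarithm of $\nu(|w|,|x|)/|y|$ has derivative at least $1$. So $W$ is a
block, an orbit with $x\neq0$ reaches the exit, and an orbit with $y\neq0$ comes
from the entrance. At time $\log(2/r)$ the point $[re^{i\alpha}:w:2\eta]$ is at
$[2e^{i\alpha}:R_{\log(2/r)}w:r\eta]$, which lies in $\partial_-W$. This proves
(\ref{transit}). The removed circle and sphere have codimensions $m$ and $k+2$,
both at least $3$, so $W$ is simply connected. The last statement is read in
the chart $|w|=1$.
\end{proof}

The directions $\eta$ and $e^{i\alpha}$ in (\ref{transit}) are constant along
orbits. The first is a coordinate on the entrance and the second is a
coordinate on the exit. So two orbits that are close at both places have nearly
the same $\eta$ and $\alpha$, however near to $\sigma$ they pass. This is
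analogous to the lemma of \cite{A1} on hyperbolic sectors.

To glue $W$ to $N$ we split the coordinates of Section 2 as
$\R^m=\R^b\times\R^k$, with $e_1$ in the first factor. In all the cases that we
use, both factors are invariant under $L^t$. Then each orbit of $L^t$ in
$\R^m\setminus\{0\}$ crosses the sphere
\[
\Gamma=\{(y,w):\nu(|w|,|y|)=1\}
\]
exactly once, and transversally. Hence
\begin{equation}\label{iota}
\iota(\alpha,w,y)=L^{\alpha/2\pi}(y,w)
\end{equation}
defines a diffeomorphism $\iota\colon\partial_-W\to H$.

\section{Spheres}

In this section $b=2$. We take $k=1$ with $A=G^{-1}$, or $k=2$ with the matrix
of Example \ref{cs4}. We identify $\R^b$ with $\C$ and write the points of
$\R^m$ as $(z,w)$, with $z=x_1+ix_2$. Put $\eta=e^{i\beta}$ and
$c=(\log\mu)/2\pi$. Notice that $0<c<1$.

We twist (\ref{iota}) and define diffeomorphisms
$\iota_\pm\colon\partial_\pm W\to H$ by
\[
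\iota_-(\alpha,w,y)=L^{\alpha/2\pi}(e^{i\alpha}y,w),\qquad
\iota_+(\beta,w,x)=L^{-\beta/2\pi}(ie^{i\beta}x,w).
\]
Gluing $N$ by $\iota_-$ and $N^*$ by $\iota_+$ we get a flow on the closed
manifold
\[
M_k=N\cup W\cup N^*
\]
of dimension $k+3$. Once real values of $\alpha$ and $\beta$ are chosen, these
formulas give points of $\R^m$. We denote their $z$-coordinates by $z_-$ and
$z_+$. Then $T=\{z_-=0\}$ and $B=\{z_+=0\}$, so $\xi$ is nowhere tangent to $T$
or to $B$.

\begin{lemma}\label{monotone}
For an orbit that crosses $W$, the number $\theta=\alpha+\beta$ is an argument
of $z_-$ and
\[
\im z_+=e^{-c\theta}\re z_-.
\]
For every branch of the argument, the function $F(z)=e^{-c\arg z}\re z$
satisfies $\partial F/\partial x_1>0$.
\end{lemma}

\begin{proof}
By (\ref{transit}) we have $x=re^{i\alpha}$ and $y=re^{i\beta}$ with the same
$r$. So
\[
z_-=e^{c\alpha}re^{i\theta},\qquad z_+=ie^{-c\beta}re^{i\theta},
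\]
and the formula follows. If $\theta=\arg z$, then
$\partial\theta/\partial x_1=-\sin\theta/|z|$. Therefore
\[
\frac{\partial F}{\partial x_1}=e^{-c\theta}(1+c\sin\theta\cos\theta)>0.
\qedhere
\]
\end{proof}

\begin{teo}\label{S5}
The sphere $S^5$ admits a $C^\infty$ vector field without zeros that is
quasi-Anosov, and therefore robustly expansive.
\end{teo}

\begin{proof}
First we show that the flow on $M_2$ is quasi-Anosov. We have $E^+\cap E^-=0$
on the maximal invariant sets of $N$ and $N^*$ by Proposition \ref{dynN}, and
on $\sigma$ because it is hyperbolic. Every other orbit meets $\partial N$ or
$\partial N^*$. Recall that $E^+=\xi$ on $\partial N$ and $E^-=\xi$ on
$\partial N^*$. We study three cases.

Case 1. The orbit meets only $\partial N$. It does so at a point of $T$, where
$E^-$ is the tangent space of $T$. This space does not contain $\xi$.

Case 2. The orbit meets only $\partial N^*$. The same argument applies, with
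$B$ in place of $T$.

Case 3. The orbit crosses $W$. Consider $\im z_+$ as a local function on the
space of orbits. Its differential vanishes on $E^-$, which is the direction of
$e_1$ in $\partial N^*$. By Lemma \ref{monotone} it does not vanish on $E^+$,
which is the direction of $e_1$ in $\partial N$. So these two lines are
distinct.

Now we identify the manifold. Since $W$ is simply connected, Proposition
\ref{topN} and van Kampen's theorem give $\pi_1(M_2)=1$. Consider the
Mayer--Vietoris sequence
\begin{multline*}
H_2(N\sqcup N^*)\oplus H_2(W)\to H_2(M_2)\to\\
H_1(\partial W)\to H_1(N\sqcup N^*)\oplus H_1(W).
\end{multline*}
We have $H_2(N)=0$ by Example \ref{cs4} and Proposition \ref{topN}. Also
$H_2(W)=0$ by Alexander duality, because $W$ has the homotopy type of the
complement of two circles in $S^5$. The last arrow is injective by Proposition
\ref{topN}. Thus $H_2(M_2)=0$. A closed simply connected smooth five-manifold
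with $H_2=0$ is diffeomorphic to $S^5$ \cite{Ba}. We conclude by Theorem
\ref{mss}.
\end{proof}

Theorem \ref{mss} does not apply when there are singular points. For $k=1$ we
follow pairs of orbits past the saddles.

\begin{teo}\label{S4}
The sphere $S^4$ admits a $C^\infty$ expansive flow with exactly two singular
points, both hyperbolic saddles.
\end{teo}

\begin{proof}
For $k=1$, the block $W$ is the exterior of two disjoint circles in $S^4$. In
dimension four they can be isotoped to standard circles in disjoint balls. So
$W$ is the connected sum of two copies of $S^2\times D^2$, and Proposition
\ref{gompf} gives $M_1=S^4\#S^4=S^4$. The singular points are the two points of
$\sigma$.

Suppose that the orbits of $p$ and $q$ are $\delta$-close. In this proof,
\emph{small} means bounded by a quantity that tends to $0$ with $\delta$,
independently of $p$ and $q$.

Case 1. The orbit of $p$ does not meet $\partial W$. If $p\in\sigma$, then
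$q=p$ because $p$ is hyperbolic. If $p\in\hat\Lambda$, then the orbit of $q$
stays in $N$. So $q\in\hat\Lambda$ and we apply item (2) of Proposition
\ref{dynN}. The case of $N^*$ is the same.

Case 2. The orbit of $p$ meets $\partial N$. Changing the origin of time, we
assume that $p\in\partial N$. Moving $q$ along its orbit for a small time, we
assume that $q\in\partial N$ too. The distance between the two orbits is still
small, and it is enough to prove that $p=q$. By item (1) of Proposition
\ref{dynN}, nearby lifts of $p$ and $q$ to $\R^m$ differ by a multiple of
$e_1$. So it is enough to prove that these lifts have the same $z$-coordinate.

Suppose that one of the two points is in $T$. Its backward orbit converges to a
saddle, so the backward orbit of the other one cannot enter $N^*$ and remain
there. Hence both points are in $T$ and both $z$-coordinates vanish.

Suppose that neither point is in $T$. Then each orbit meets $\partial N^*$
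exactly once, say at $p^*$ and $q^*$. When the first orbit is at $p^*$, the
second is at a small distance from $p^*$, and so it crosses $\partial N^*$
within a small time. Therefore $\dist(p^*,q^*)$ is small, and so is the
distance between their backward orbits. By Proposition \ref{dynN} applied to
$N^*$, nearby lifts of $p^*$ and $q^*$ differ by a multiple of $e_1$.

Let $\alpha,\beta\in[0,2\pi]$ be the angles of the orbit of $p$. Since $q$ is
near $p$ and $q^*$ is near $p^*$, we can choose the angles $\alpha',\beta'$ of
the orbit of $q$ so that $\alpha-\alpha'$ and $\beta-\beta'$ are small. These
choices give nearby lifts on both sides. With the obvious notation,
\[
z_--z_-'\in\R,\qquad \im z_+=\im z_+'.
\]
The arguments $\theta=\alpha+\beta$ and $\theta'=\alpha'+\beta'$ of $z_-$ and
$z_-'$ differ by less than $\pi$. So the horizontal segment from $z_-$ to
$z_-'$ avoids the origin, and there is a branch of the argument along it with
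values $\theta$ and $\theta'$ at the ends. For this branch Lemma
\ref{monotone} gives $F(z_-)=F(z_-')$. Since $F$ is strictly monotone on the
segment, $z_-=z_-'$.

Case 3. The orbit of $p$ meets $\partial N^*$ but not $\partial N$. Then it
meets $B$, and we repeat the argument given for $T$ with time reversed.
\end{proof}

\begin{obs}
Two is the least possible number of singular points when they are hyperbolic,
because the Euler characteristic of $S^4$ is $2$.
\end{obs}

\section{Doubles}

In this section we obtain non-singular examples in every dimension $n\geq4$.
Let $m=n-1$, $k=2$ and $b=m-2$, and take $A$ from Example \ref{real}. Then $L$
is diagonal. Gluing by the map (\ref{iota}) we get a block
\[
P=N\cup W.
\]
Its exit is empty and its entrance is $\Sigma=\partial_+W$, which is
diffeomorphic to $S^{b-1}\times S^3$. By Proposition \ref{topN} and Lemma
\ref{W}, $P$ is simply connected. We will glue $P$ to $P^*$.

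In the chart $[x:e^{i\tau}:y]$, the functions
\[
X=e^{-\tau}x,\qquad Y=e^{\tau}y
\]
are constant along orbits. They identify the neighborhood $U=\{|x|<\frac12\}$
of $B$ in $\Sigma$ with the quotient of
\[
\{(X,Y)\in\C\times(\R^b\setminus\{0\}):|X||Y|<1\}
\]
by $(X,Y)\sim(e^{-2\pi}X,e^{2\pi}Y)$. In these coordinates $B=\{X=0\}$.

For $1\leq j\leq b$, the direction $e_j$ defines a line field on $H$. We pull
it back by the flow to a line field $\xi_j$ on $\Sigma\setminus B$.

\begin{lemma}\label{dynP}
On $U\setminus B$ the field $\xi_j$ is the direction of
$\partial/\partial Y_j$, so it extends smoothly to $\Sigma$. On
$\Sigma\setminus B$ we have $E^+=\xi_1$, and on $B$ the space $E^+$ is the
tangent space of $B$. Along every complete orbit contained in $P$ we have
$E^+\cap E^-=0$.
\end{lemma}

\begin{proof}
An orbit from $U\setminus B$ leaves $W$ at $[2e^{i\alpha}:e^{i\tau}:y]$, where
$X=2e^{i\alpha-\tau}$ and $y=|X|Y/2$. So it enters $N$ at
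\[
L^{\alpha/2\pi}(|X|Y/2,\ e^{i\tau}),
\]
and $\alpha$ and $\tau$ depend only on $X$. Since $L^t$ is diagonal, the first
statement follows. The description of $E^+$ comes from Proposition \ref{dynN}
and Lemma \ref{W}. A complete orbit in $P$ is contained in $\hat\Lambda$, or is
$\sigma$, or passes through $T$. In the last case $E^+=\xi$ and $E^-$ is the
tangent space of $\iota(T)=\{y=0\}$, which does not contain $\xi$.
\end{proof}

Thus, if $g$ is a diffeomorphism of $\Sigma$, the flow on $P\cup_gP^*$ is
quasi-Anosov provided that
\begin{equation}\label{qt}
Dg(E^+(p))\cap E^+(g(p))=0\quad\text{for all }p\in\Sigma.
\end{equation}

\begin{teo}\label{high}
For every $n\geq5$ there is a closed simply connected $n$-manifold with a
$C^\infty$ quasi-Anosov flow.
\end{teo}

\begin{proof}
Here $b\geq2$, so $\Sigma$ is connected and $P\cup_gP^*$ is simply connected
for every $g$. We construct $g=g_2\circ g_1$ satisfying (\ref{qt}).

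Let $g_1$ rotate $\eta$ by a right angle in the plane of $e_1$ and $e_2$. This
rotation commutes with the transit map, and also with $L^t$, because $L$ is a
homothety on that plane. So $g_1$ preserves $B$ and sends $\xi_1$ to $\xi_2$.

Define $\psi\colon\R^b\setminus\{0\}\to\C\setminus\{0\}$ by
\[
\psi(Y)=\frac1{|Y|}\exp\Big(i\,\frac{Y_1+Y_2}{|Y|}\Big).
\]
For $j=1,2$ the derivative $\partial\psi/\partial Y_j$ never vanishes. Indeed,
the real part of $\partial\log\psi/\partial Y_j$ is $-Y_j/|Y|^2$, and where
$Y_j=0$ its imaginary part is $1/|Y|$. Take a smooth function $\chi$ with
compact support in $[0,1)$ and equal to $1$ near $0$. Put
\[
g_2(X,Y)=(X+\epsilon\chi(|X||Y|)\psi(Y),\ Y)
\]
on $U$, and let $g_2$ be the identity elsewhere. This is well defined because
$\psi$ is homogeneous of degree $-1$. For small $\epsilon>0$ it is a
diffeomorphism,
\[
g_2(B)=\{X=\epsilon\psi(Y)\},\qquad g_2^{-1}(B)=\{X=-\epsilon\psi(Y)\},
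\]
and $\chi(|X||Y|)=1$ near these two sets. As $\psi$ has no zeros,
$g(B)\cap B=\emptyset$. So there are three cases.

Case 1: $p\notin B$ and $g(p)\notin B$. We compare $Dg_2(\xi_2)$ with $\xi_1$.
Outside $U$ they are $\xi_2$ and $\xi_1$. In $U$ their $Y$-components have the
directions $e_2$ and $e_1$. So they are distinct.

Case 2: $p\in B$. The line $\xi_1$ is not tangent to the graph $g_2(B)$,
because $\partial\psi/\partial Y_1\neq0$.

Case 3: $g(p)\in B$. The vector $Dg_2(\partial/\partial Y_2)$ has $X$-component
$\epsilon\,\partial\psi/\partial Y_2\neq0$, so it is not tangent to $B$.
\end{proof}

For $n=4$ we have $b=1$ and there is no rotation available. We use Gromov's
convex integration theorem \cite[Theorem 18.4.1]{EM} instead. It says that an
open first order differential relation with a formal solution has a genuine
solution, provided that it is \emph{ample}. Ample means that in each principal
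affine subspace, every path component of the relation has the whole subspace as
its convex hull.

\begin{lemma}\label{S3}
For every smooth line field $\zeta$ on $S^3$ there is a diffeomorphism $g$,
isotopic to the identity, such that $Dg(\zeta(p))\neq\zeta(g(p))$ for all $p$.
\end{lemma}

\begin{proof}
Let $v$ be a vector field spanning $\zeta$. Consider the open relation
$[v,Z]\notin\zeta$ on the $1$-jets of vector fields $Z$. The principal subspace
associated with a covector $\omega$ is obtained by adding $u\otimes\omega$ to
$DZ$, with $u\in T_pS^3$. This adds $\omega(v)u$ to the bracket. So the relation
meets that subspace in the empty set, the whole subspace, or the complement of
a line in $\R^3$. Hence it is ample.

The plane bundle $TS^3/\zeta$ is trivial, so there is a vector field $u$ nowhere
tangent to $\zeta$. The jet with $Z=0$ and $DZ=u\otimes\omega$, where
$\omega(v)=1$, is a formal solution. Let $Z$ be a genuine solution and let
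$g_t$ be its flow. Then
\[
g_t^*v=v+t[Z,v]+O(t^2)
\]
is nowhere tangent to $\zeta$ for small $t>0$.
\end{proof}

\begin{teo}\label{S1S3}
The manifold $S^1\times S^3$ admits a $C^\infty$ quasi-Anosov flow.
\end{teo}

\begin{proof}
Take $n=4$ and $A=G^{-1}$. Now $\Sigma$ is a pair of three-spheres and $B$ is a
pair of circles tangent to $\xi_1$. So $E^+=\xi_1$ on all of $\Sigma$, and Lemma
\ref{S3} gives a map $g$, isotopic to the identity, satisfying (\ref{qt}). The
block $W$ is $S^2\times D^2$ minus two open balls. By Proposition \ref{gompf},
$P$ is $S^4$ minus two open balls, that is $S^3\times[0,1]$. Its double is
$S^1\times S^3$.
\end{proof}

\section{Characterizations}

In this section we combine the previous constructions with the known
obstructions. Flows are only assumed to be continuous, and manifolds are
connected.

\begin{teo}\label{charact}
Let $n\geq2$.
\begin{enumerate}
\item There is a closed $n$-manifold with a non-singular expansive flow and a
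fundamental group of subexponential growth if and only if $n\geq4$.
\item There is a closed simply connected $n$-manifold with a non-singular
expansive flow if and only if $n\geq5$.
\end{enumerate}
In both cases the flow can be chosen $C^\infty$ and robustly expansive.
\end{teo}

\begin{proof}
(\emph{Direct.}) The dimension $n=2$ is excluded by \cite{LG} and $n=3$ by
\cite{P}. A closed simply connected four-manifold has Euler characteristic at
least $2$, so every flow on it has a singular point.

(\emph{Converse.}) It follows from Theorems \ref{mss}, \ref{high} and
\ref{S1S3}.
\end{proof}

\begin{teo}
Let $1\leq n\leq5$. The sphere $S^n$ admits an expansive flow if and only if
$n\neq2$. It admits one without singular points if and only if $n=1$ or $n=5$.
\end{teo}

\begin{proof}
A periodic flow on the circle is expansive. The case $n=2$ is in \cite{A1}, and
an expansive flow on $S^3$ is given in \cite{A2}. The rest follows from
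Theorems \ref{S5}, \ref{S4} and \ref{charact}.
\end{proof}

\begin{obs}
Each of our flows has an attractor and a repeller, so none of them is
transitive or Anosov. Also, we have not treated spheres of dimension greater
than five. In the manifolds of Theorem \ref{high} the groups
$\coker(\bigwedge^jA-I)$ contribute to the homology, and the matrices of
Example \ref{real} were not chosen to make them vanish.
\end{obs}

\begin{thebibliography}{MSS}

\bibitem[A1]{A1} A. Artigue, \emph{Expansive flows of surfaces}, Discrete
Contin. Dyn. Syst. \textbf{33} (2013), 505--525.

\bibitem[A2]{A2} A. Artigue, \emph{Expansive flows of the three-sphere},
Differential Geom. Appl. \textbf{41} (2015), 91--101.

\bibitem[As]{As} D. Asimov, \emph{Round handles and non-singular Morse--Smale
flows}, Ann. of Math. \textbf{102} (1975), 41--54.

\bibitem[Ba]{Ba} D. Barden, \emph{Simply connected five-manifolds}, Ann. of
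Math. \textbf{82} (1965), 365--385.

\bibitem[BW]{BW} R. Bowen and P. Walters, \emph{Expansive one-parameter flows},
J. Differential Equations \textbf{12} (1972), 180--193.

\bibitem[CS]{CS} S. E. Cappell and J. L. Shaneson, \emph{There exist
inequivalent knots with the same complement}, Ann. of Math. \textbf{103}
(1976), 349--353.

\bibitem[EM]{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the
$h$-principle}, Graduate Studies in Mathematics 48, Amer. Math. Soc., 2002.

\bibitem[FR]{FR} J. Franks and C. Robinson, \emph{A quasi-Anosov diffeomorphism
that is not Anosov}, Trans. Amer. Math. Soc. \textbf{223} (1976), 267--278.

\bibitem[FW]{FW} J. Franks and R. Williams, \emph{Anomalous Anosov flows},
Lecture Notes in Math. \textbf{819} (1980), 158--174.

\bibitem[Gl]{Gl} H. Gluck, \emph{The embedding of two-spheres in the
four-sphere}, Trans. Amer. Math. Soc. \textbf{104} (1962), 308--333.

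\bibitem[Go]{Go} R. E. Gompf, \emph{More Cappell--Shaneson spheres are
standard}, Algebr. Geom. Topol. \textbf{10} (2010), 1665--1681.

\bibitem[HS]{LG} L. He and G. Shan, \emph{The nonexistence of expansive flow on
a compact 2-manifold}, Chinese Ann. Math. \textbf{12} (1991), 213--218.

\bibitem[IM]{IM} T. Inaba and S. Matsumoto, \emph{Nonsingular expansive flows
on 3-manifolds and foliations with circle prong singularities}, Japan. J. Math.
\textbf{16} (1990), 329--340.

\bibitem[K]{K} M. Komuro, \emph{Expansive properties of Lorenz attractors}, The
theory of dynamical systems and its applications to nonlinear problems, World
Scientific, 1984, 4--26.

\bibitem[Ma]{Ma} R. Ma\~n\'e, \emph{Quasi-Anosov diffeomorphisms and hyperbolic
manifolds}, Trans. Amer. Math. Soc. \textbf{229} (1977), 351--370.

\bibitem[MSS]{MSS} K. Moriyasu, K. Sakai and W. Sun, \emph{$C^1$-stably
expansive flows}, J. Differential Equations \textbf{213} (2005), 352--367.

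\bibitem[O]{Oka} M. Oka, \emph{Expansiveness of real flows}, Tsukuba J. Math.
\textbf{14} (1990), 1--8.

\bibitem[P]{P} M. Paternain, \emph{Expansive flows and the fundamental group},
Bol. Soc. Brasil. Mat. \textbf{24} (1993), 179--199.

\bibitem[PT]{PT} J. F. Plante and W. P. Thurston, \emph{Anosov flows and the
fundamental group}, Topology \textbf{11} (1972), 147--150.

\bibitem[R]{R} C. Robinson, \emph{A quasi-Anosov flow that is not Anosov},
Indiana Univ. Math. J. \textbf{25} (1976), 763--767.

\bibitem[Sm]{Sm} S. Smale, \emph{Differentiable dynamical systems}, Bull. Amer.
Math. Soc. \textbf{73} (1967), 747--817.

\end{thebibliography}
\end{document}
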